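\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{\Alph{assump}}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Almost sure shock formation under stochastic transport]{The Burgers' equation with stochastic transport: almost sure shock formation and sharp lifespan estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that transport noise cannot prevent shocks in the inviscid Burgers' equation, as conjectured by Alonso-Or\'an, Bethencourt de Le\'on and Takao. For every noise with non-exploding characteristics, every negative slope blows up almost surely. On the line, the probability that a shock has not formed by time $t$ is $O(t^{-1/2})$, and this rate is optimal. On a torus of length $L$, the lifespan has an exponential tail and its mean is at most $3L/(\max u_0-\min u_0)$, whatever the noise.
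\end{abstract}

\maketitle

\section{Introduction}\label{section1}

We study the formation of shocks in the equation
\begin{equation}\label{eq0}
\mathrm{d} u+u\,\partial_xu\dd t+\sum_{k=1}^\infty\xi_k(x)\,\partial_xu\circ\mathrm{d} W^k_t=0,\qquad u(0,\cdot)=u_0,
\end{equation}
posed on $\R$ or on the torus $\mathbb T=\R/L\mathbb Z$. The $W^k$ are independent Brownian motions, the noise is of Stratonovich type, and the coefficients $\xi_k$ and the datum $u_0\in C^1$ are deterministic.

Noise of this form models advection by unresolved scales in a fluid \cite{Hol15}, and in several situations it improves the behaviour of solutions. It restores uniqueness for linear transport equations with irregular drift \cite{FGP10}. When it is strong and of high frequency, it delays blow-up in a number of nonlinear dissipative equations \cite{FL21,FGL21}. For \eqref{eq0} without noise, a smooth solution breaks down as soon as $u_0$ decreases somewhere, and one may ask whether some choice of $\{\xi_k\}$ changes this.

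The question is discussed by Flandoli \cite[Section 5.1.4]{Fla11}. Alonso-Or\'an, Bethencourt de Le\'on and Takao \cite{ABT19} observed that the argument given there concerns It\^o characteristics and does not control the Stratonovich correction. They proved that characteristics cross almost surely when there is a single affine coefficient $\xi_1(x)=\alpha x+\beta$. For more general noise they showed that the \emph{expected} slope along a characteristic blows up if the initial slope lies below a threshold determined by the noise \cite[Theorem 1.1]{ABT19}. As they point out, this does not imply pathwise blow-up. They conjectured that no choice of $\{\xi_k\}$ prevents shocks, and posed almost sure shock formation as an open problem. We settle it by showing that:
\begin{enumerate}
\item every negative slope, however small, blows up almost surely, with no structural or non-degeneracy condition on the noise;
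\item the tail of the shock time is $O(t^{-1/2})$, and on the line this cannot be improved;
\item on the torus, the mean lifespan admits a bound which is independent of the noise and is within a factor $3$ of the best deterministic one.
\end{enumerate}

Related results are known for other one-dimensional models. Holden, Karlsen and Pang \cite{HKP21} solved the slope equation along characteristics for the Hunter--Saxton equation with transport noise, and obtained the law of the wave-breaking time for an affine coefficient. Crisan and Holm \cite{CH18} considered wave breaking with positive probability for the stochastic Camassa--Holm equation. Recently, Alonso-Or\'an, Granero-Belinch\'on, Miao and Tang \cite{AGMT26} proved blow-up with high probability for the C\'ordoba--C\'ordoba--Fontelos equation with transport noise and sufficiently steep data. To our knowledge, almost sure shock formation for \eqref{eq0} was known only for affine coefficients.

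The difficulty is that the noise may stretch a decreasing part of the profile faster than the nonlinearity compresses it. In the affine case the stretching factor is a geometric Brownian motion. In general it is not explicit, and on the line there need be no invariant probability measure with which to compute its growth rate. We instead weight the occupation measure of a characteristic by the square root of the stretching factor. The weighted measure transforms as a half-density, so the drift acts on it as a skew-adjoint operator and disappears from the $L^2$ energy estimate. That diffeomorphisms act unitarily on half-densities is classical, and its use in the study of Lyapunov exponents goes back to Furstenberg \cite{Fur63}. Here it gives a bound on the shock time which involves the noise only near the starting point.

\subsection{Main results}
We regard $\xi=(\xi_k)_{k\ge1}$ as a function with values in $\ell^2$, with norm $|\cdot|$, and we identify functions on $\mathbb T$ with $L$-periodic functions on $\R$. The following local regularity is assumed throughout.

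\begin{assump}\label{A}
We have $\xi\in C^1(\R;\ell^2)$, and the Stratonovich correction $b:=\frac12\sum_k\xi_k\xi_k'$ is locally Lipschitz.
\end{assump}

The standing hypothesis \cite[Assumption 1]{ABT19} implies both Assumption \ref{A} and $\sup|\xi'|<\infty$. The characteristic issued from $x$ is the solution of
\begin{equation}\label{char}
\mathrm{d} X_t=c\dd t+\sum_{k}\xi_k(X_t)\circ\mathrm{d} W^k_t=\big(c+b(X_t)\big)\dd t+\xi(X_t)\cdot\mathrm{d} W_t,\qquad X_0=x,
\end{equation}
with speed $c=u_0(x)$. It is defined up to an explosion time $\zeta_x$. If $\sup|\xi'|<\infty$, and in particular on the torus, the coefficients grow at most linearly and $\zeta_x=\infty$. For $t<\zeta_x$ put
\begin{equation}\label{J}
J_t=\exp\Big(\int_0^t\xi'(X_s)\cdot\mathrm{d} W_s+\int_0^t\big(b'-\tfrac12|\xi'|^2\big)(X_s)\dd s\Big),\qquad I_t=\int_0^t\frac{\mathrm{d} s}{J_s}.
\end{equation}
As we check in Lemma \ref{slope}, the slope of a classical solution along $X$ equals
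\begin{equation}\label{slopeformula}
\frac{u_0'(x)}{J_t\,\big(1+u_0'(x)I_t\big)}.
\end{equation}
A non-negative slope therefore remains finite. If $p:=-u_0'(x)>0$, we define
\[
\tau_x:=\sup\{t<\zeta_x:\ pI_t<1\}.
\]
On the event $\{\tau_x<\zeta_x\}$, the slope \eqref{slopeformula} tends to $-\infty$ as $t\uparrow\tau_x$. Classical solutions $(T,u)$, where $T$ is the lifespan, are defined in Definition \ref{classical}.

\begin{theorem}[Shock formation for arbitrary transport noise]\label{theorem-1}
Let $u_0\in C^1(\R)$ and $p=-u_0'(x)>0$. There is a constant $C<\infty$ such that
\begin{equation}\label{tail}
\PP(\tau_x>t)\le\frac{C}{\sqrt t}\qquad\text{for all }t>0.
\end{equation}
If $c=u_0(x)\neq0$, one can take
\begin{equation}\label{constant}
C=100\Big(\frac{|\xi(x)|}{K}+\frac{K}{|c|\sqrt p}\Big),\qquad K=|c|+|\xi(x)|^2+2|\xi(x)|\sup_{|y-x|\le1}|\xi'(y)|.
\end{equation}
In particular, if $\zeta_x=\infty$ almost surely, then the following hold almost surely.
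\begin{enumerate}
\item The slope along $X$ tends to $-\infty$ at the finite time $\tau_x$.
\item The characteristics issued from a sequence of points $x_n\downarrow x$ meet $X$ at times which converge to $\tau_x$.
\item Every classical solution $(T,u)$ of \eqref{eq0} satisfies $T\le\tau_x<\infty$.
\end{enumerate}
\end{theorem}

In the affine case, a faster characteristic always catches a slower one ahead of it. This too holds in general.

\begin{theorem}[Crossing of characteristics]\label{theorem-2}
Assume that $\sup_\R|\xi'|<\infty$. If $x_1<x_2$ and $u_0(x_1)>u_0(x_2)$, then the characteristics issued from $x_1$ and $x_2$ meet in finite time almost surely.
\end{theorem}

\begin{theorem}[Universal lifespan bound on the torus]\label{theorem-3}
Let $\xi$ and $u_0$ be $L$-periodic, with $\osc u_0:=\max u_0-\min u_0>0$. Every classical solution $(T,u)$ of \eqref{eq0} satisfies
\[
\E[T]\le\frac{3L}{\osc u_0},\qquad \PP(T>t)\le2\exp\Big(-\frac{t\,\osc u_0}{6L}\Big)\quad\text{for all }t>0.
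\]
\end{theorem}

\begin{theorem}[Optimality]\label{theorem-4}
\leavevmode
\begin{enumerate}
\item For the single coefficient $\xi_1(x)=2x$ and any non-zero $u_0\in C_c^\infty(\R)$, there is a classical solution such that $\sqrt t\,\PP(T>t)$ converges to a positive limit. Hence the exponent in \eqref{tail} is optimal, and on the line $\E[T]$ can be infinite.
\item The constant $3$ in Theorem \ref{theorem-3} cannot be replaced by a number smaller than $1$.
\item For the single coefficient $\xi_1(x)=1+x^2$, there are a non-zero $u_0\in C_c^\infty(\R)$ and a classical solution with $\PP(T=\infty)>0$. Hence non-explosion cannot be omitted from the last part of Theorem \ref{theorem-1}.
\end{enumerate}
\end{theorem}

\begin{remark}
The maximal $H^s(\mathbb T)$-solutions, $s>2$, of \cite[Theorem 1.3]{ABT19} are classical solutions. By Theorem \ref{theorem-3}, such a solution has an almost surely finite lifespan unless its datum is constant. Making the noise stronger or more oscillatory does not affect the bound, in contrast with the dissipative models of \cite{FL21,FGL21}.
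\end{remark}

\subsection{Structure of the paper}
Section \ref{section2} fixes the notion of solution and collects some facts on one-dimensional diffusions. In Section \ref{section3} we justify the method of characteristics and prove Theorems \ref{theorem-1} and \ref{theorem-2}. Section \ref{section4} contains the proofs of Theorems \ref{theorem-3} and \ref{theorem-4}. Some remaining questions are listed in Section \ref{section5}.

\section{Preliminaries and notation}\label{section2}

We work on a filtered probability space satisfying the usual conditions, and use standard stochastic calculus as presented in \cite{RY99}. We write $\sigma=|\xi|$. Where $\sigma>0$ we have $|\sigma'|\le|\xi'|$ and $b=\frac12\sigma\sigma'$, so $\sigma'$ is locally Lipschitz there. We set $b'=0$ at points where $b$ is not differentiable.

\begin{definition}[Classical solution]\label{classical}
Let $T$ be the increasing limit of bounded stopping times $T_n$. The pair $(T,u)$ is a classical solution of \eqref{eq0} if, for each $n$, the process $u(\cdot\wedge T_n)$ is adapted, $u$ and $\partial_xu$ are almost surely continuous on $[0,T_n]\times\R$, and for all $\phi\in C_c^\infty(\R)$ and $t\le T_n$,
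\begin{align*}
\langle u_t,\phi\rangle=\langle u_0,\phi\rangle&-\int_0^t\big\langle\partial_xu_s,\ u_s\phi+\tfrac12\sigma^2\phi'+b\phi\big\rangle\dd s-\sum_k\int_0^t\langle\xi_k\partial_xu_s,\phi\rangle\dd W^k_s .
\end{align*}
\end{definition}

This is the It\^o form of \eqref{eq0}, paired with $\phi$ in $L^2$. Nothing is required of $u$ at spatial infinity.

Let $q$ be a constant and let $\beta,\gamma$ be locally bounded predictable processes. The linear equation $\mathrm{d} D=(q+\beta D)\dd t+D\,\gamma\cdot\mathrm{d} W$ has the solution
\begin{equation}\label{linear}
D_t=\mathcal E_t\Big(D_0+q\int_0^t\frac{\mathrm{d} s}{\mathcal E_s}\Big),\qquad \mathcal E_t=\exp\Big(\int_0^t\gamma\cdot\mathrm{d} W+\int_0^t\big(\beta-\tfrac12|\gamma|^2\big)\dd s\Big).
\end{equation}
The difference of two solutions of \eqref{char} satisfies such an equation, where $q$ is the difference of the speeds and $\beta,\gamma$ are difference quotients of $b$ and $\xi$. This gives the \emph{comparison principle}: the solution of \eqref{char} is non-decreasing in $x$ and in $c$. We also use \emph{reflection}: the process $-X$ solves \eqref{char} with speed $-c$ and noise $y\mapsto-\xi(-y)$, and it has the same $J$.

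On an interval where $\sigma>0$, the generator of \eqref{char} is
\[
\LL_cF=\tfrac12\sigma(\sigma F')'+cF'.
\]
On such an interval we define coordinates $z$ and $w$, up to additive constants, by
\[
\mathrm{d} z=\frac{\mathrm{d} x}{\sigma},\qquad \mathrm{d} w=\frac{\mathrm{d} x}{\sigma^2}.
\]
The first is the Lamperti coordinate. If $h$ denotes $1/\sigma$ as a function of $z$, then $\mathrm{d} w=h\dd z$, and $Z_t=z(X_t)$ satisfies
\begin{equation}\label{lamperti}
\mathrm{d} Z_t=c\,h(Z_t)\dd t+\mathrm{d} B_t,\qquad \mathrm{d} B_t=\frac{\xi}{\sigma}(X_t)\cdot\mathrm{d} W_t,
\end{equation}
where $B$ is a Brownian motion. The second coordinate serves to invert $\LL_c$. If $\phi$ is continuous and
\begin{equation}\label{f}
f(x)=\frac{2}{\sigma(x)}\int_{y_0}^xe^{-2c(w(x)-w(y))}\,\phi(y)\,\frac{\mathrm{d} y}{\sigma(y)},
\end{equation}
then $\frac12\sigma(\sigma f)'+cf=\phi$. Thus every primitive $F$ of $f$ solves $\LL_cF=\phi$. The value $y_0=-\infty$ is allowed when the integral converges. Similarly, a primitive $s_c$ of $e^{-2cw}/\sigma$ solves $\LL_cs_c=0$.

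To handle zeros of $\xi$, we add a constant coefficient $\xi_0=\varepsilon\in(0,1]$, driven by a further independent Brownian motion. This replaces $\sigma^2$ by $\sigma^2+\varepsilon^2$ and leaves $b$ and $\xi'$ unchanged. We call the result the \emph{regularised noise}, and denote the corresponding processes by $X^\varepsilon$ and $J^\varepsilon$. Convergence of processes is understood in probability, uniformly on bounded time intervals.

\begin{lemma}\label{approx}
If $\sup|\xi'|<\infty$, then $X^\varepsilon\to X$ as $\varepsilon\to0$. If $\xi$ has compact support and $c>0$, then also $J^\varepsilon\to J$.
\end{lemma}

\begin{proof}
The first claim is the usual stability of equations with locally Lipschitz coefficients of linear growth. In the second, $\xi'$ is bounded and continuous, so only the term $\int_0^tb'(X^\varepsilon_s)\dd s$ in \eqref{J} needs attention. Since $b'$ can be approximated in $L^1$ by functions in $C_c(\R)$, it suffices to prove that
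\begin{equation}\label{krylov}
\E\int_0^\infty\phi(X^\varepsilon_t)\dd t\le C\|\phi\|_{L^1},\qquad \phi\ge0,\quad 0\le\varepsilon\le1.
\end{equation}
It is enough to consider $\phi\in C_c(\R)$ and then, by Fatou's lemma, $\varepsilon>0$.

Let $\sigma$ and $w$ refer to the regularised noise, and take $f$ from \eqref{f} with $y_0=-\infty$. By It\^o's formula, the left-hand side of \eqref{krylov} is at most
\[
\int_\R f\dd x=2\int_\R\phi(y)\int_y^\infty e^{-2c(w(x)-w(y))}\,\frac{\sigma(x)}{\sigma(y)}\dd w(x)\dd y.
\]
Fix $\Lambda>\sup|\xi'|$. We have $\mathrm{d}\log\sigma/\mathrm{d} w=\sigma\sigma'\le c$ wherever $\sigma\le c/\Lambda$. Hence $e^{-cw}\min(\sigma,c/\Lambda)$ is non-increasing. For $x\ge y$ it follows that $\sigma(x)/\sigma(y)\le C'e^{c(w(x)-w(y))}$, where $C'=\max(1,\Lambda\sup\sigma/c)$ is bounded uniformly in $\varepsilon$. The inner integral is therefore at most $C'/c$.
\end{proof}

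\section{Shocks in Burgers' equation with general transport noise}\label{section3}

\subsection{Classical solutions along characteristics}
For smoother solutions, the transport property and the equation for the slope are derived in \cite[Section 3]{ABT19}. The Hunter--Saxton analogue of \eqref{slopeformula} is in \cite[Section 3.1]{HKP21}. We give proofs at our level of regularity. The first uses the commutator method of \cite{DL89}, in the second-order form needed for transport noise (cf.\ \cite{PS18}).

\begin{lemma}\label{transport}
Let $(T,u)$ be a classical solution and let $X$ be the characteristic issued from $x$. Almost surely, $u(t,X_t)=u_0(x)$ for all $t<T\wedge\zeta_x$.
\end{lemma}

\begin{proof}
By stopping, we may assume that $X$ stays in a bounded interval, and that $u$ and $u_x=\partial_xu$ are bounded in a neighbourhood of it. Let $\rho_\eta$ be a standard mollifier and $c=u_0(x)$. We apply the It\^o--Wentzell formula \cite[Theorem 3.3.1]{Kun90} to the smooth field $\rho_\eta*u$, whose differential is given by Definition \ref{classical}. This yields
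\begin{align*}
\mathrm{d}\big[(\rho_\eta*u)(t,X_t)\big]={}&\big[\rho_\eta*\big((c-u)u_x\big)\big](t,X_t)\dd t\\
&+\Big(\int\tfrac12|\xi(X_t)-\xi(y)|^2\rho_\eta'(X_t-y)\,u_x(t,y)\dd y\Big)\dd t\\
&+\Big(\int\big(b(X_t)-b(y)\big)\rho_\eta(X_t-y)\,u_x(t,y)\dd y\Big)\dd t\\
&+\Big(\int\big(\xi(X_t)-\xi(y)\big)\rho_\eta(X_t-y)\,u_x(t,y)\dd y\Big)\cdot\mathrm{d} W_t .
\end{align*}
The last three coefficients are $O(\eta)$, because $\xi$ and $b$ are locally Lipschitz. In the limit, $e_t=u(t,X_t)-c$ solves $\dot e_t=-u_x(t,X_t)e_t$ with $e_0=0$. Hence $e\equiv0$.
\end{proof}

\begin{lemma}\label{slope}
Let $X$ and $X^{x+\eta}$ be the characteristics issued from $x$ and $x+\eta$. Along some deterministic sequence $\eta\downarrow0$, almost surely,
\begin{equation}\label{derivative}
\frac{X^{x+\eta}_t-X_t}{\eta}\longrightarrow J_t\big(1+u_0'(x)I_t\big)\qquad\text{locally uniformly on }[0,\zeta_x).
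\end{equation}
Moreover, every classical solution satisfies, almost surely,
\begin{equation}\label{slopeidentity}
\partial_xu(t,X_t)\,J_t\big(1+u_0'(x)I_t\big)=u_0'(x),\qquad t<T\wedge\zeta_x.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying $\xi$ by smooth cut-off functions and using a diagonal argument, we reduce \eqref{derivative} to convergence in probability for compactly supported $\xi$.

At a zero of $\xi$, the function $b=\frac12\xi\cdot\xi'$ is differentiable, with $b'=\frac12|\xi'|^2$. The set $N$ where $b$ is not differentiable is therefore a Lebesgue-null subset of $\{\sigma>0\}$. The occupation times formula gives $\int_0^t\mathbf 1_N(X_s)\sigma^2(X_s)\dd s=0$, so $X_s\notin N$ for almost every $s$.

The left-hand side of \eqref{derivative} is given by \eqref{linear} with $D_0=1$ and $q=(u_0(x+\eta)-u_0(x))/\eta$. Here $\beta$ and $\gamma$ are the difference quotients of $b$ and $\xi$ between $X_s$ and $X_s^{x+\eta}$, read as $b'(X_s)$ and $\xi'(X_s)$ when the two points coincide. They are bounded. Since $X^{x+\eta}\to X$, they converge to $b'(X_s)$ and $\xi'(X_s)$ in $\mathrm{d} s\otimes\mathrm{d}\PP$-measure on bounded time intervals. Hence $\mathcal E\to J$, which proves \eqref{derivative}.

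By Lemma \ref{transport}, $u(t,X^{x+\eta}_t)-u(t,X_t)=u_0(x+\eta)-u_0(x)$. Dividing by $\eta$ and passing to the limit gives \eqref{slopeidentity}.
\end{proof}

\subsection{An energy estimate for the occupation measure}\label{energysection}
In this subsection, $X$ solves \eqref{char} with $c\ge0$, the number $p>0$ is fixed, and $O\ni x$ is an open interval on which $\sigma>0$. We normalise $z(x)=w(x)=0$ and regard all functions as functions of $z$, unless stated otherwise. Let $\theta$ be the minimum of $\tau_x$ and the exit time of $X$ from a compact subinterval of $O$ having $x$ in its interior. By \eqref{lamperti}, $\theta<\infty$ almost surely. Define
\[
U_t=\frac{J_t\,(1/p-I_t)}{\sigma(X_t)},\qquad\text{so that}\quad U_0=\frac1{p\,\sigma(x)}.
\]
Then $U_t>0$ for $t<\theta$, and $-1/U_t$ is the slope measured in the coordinate $z$.

\begin{lemma}\label{Ulemma}
Up to time $\theta$,
\begin{equation}\label{U}
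\mathrm{d} U_t=\big(c\,h'(Z_t)U_t-h(Z_t)\big)\dd t+U_t\dd M_t,
\end{equation}
where $M$ is a continuous local martingale with $[M,B]=0$.
\end{lemma}

\begin{proof}
In this proof, primes on $\xi$, $\sigma$ and $b$ denote derivatives in $x$, evaluated at $X_t$. The process $Y=J(1/p-I)$ satisfies
\[
\mathrm{d} Y=-\mathrm{d} t+Y\big(b'\dd t+\xi'\cdot\mathrm{d} W\big),\qquad b'=\tfrac12(\sigma'^2+\sigma\sigma'')\ \text{ a.e.}
\]
It\^o's formula is valid for functions with locally Lipschitz derivative, and gives
\[
\mathrm{d}\Big(\frac1{\sigma(X)}\Big)=\frac1\sigma\Big[\Big(-\frac{c\sigma'}{\sigma}+\frac12\sigma'^2-\frac12\sigma\sigma''\Big)\dd t-\sigma'\dd B\Big].
\]
Since $\xi'\cdot\xi/\sigma=\sigma'$, the covariation of these two processes has differential $-\sigma'^2U\dd t$. In the product rule, the terms in $\sigma'^2$ and $\sigma\sigma''$ cancel. What remains is \eqref{U}, because $h'=\mathrm{d} h/\mathrm{d} z=-\sigma'/\sigma$. The martingale is $\mathrm{d} M=(\xi'-\sigma'\xi/\sigma)\cdot\mathrm{d} W$, and its integrand is orthogonal to $\xi$.
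\end{proof}

Fix $\lambda>0$. We define three compactly supported measures $n$, $v$ and $m$ by
\begin{gather*}
\int\phi\dd n=\E\int_0^\theta e^{-\lambda t}\phi(Z_t)\dd t,\\
\int\phi\dd v=\E\int_0^\theta e^{-\lambda t}\phi(Z_t)\,U_t^{1/2}\dd t,\qquad
\int\phi\dd m=\E\int_0^\theta e^{-\lambda t}\phi(Z_t)\,U_t^{-1/2}\dd t .
\end{gather*}
They will turn out to have densities, which we denote by the same letters. The next lemma reduces the control of $\theta$ to an $L^2$ bound on $n$.

\begin{lemma}\label{flux}
The measure $n$ has a Lipschitz density, which satisfies $n'\ge-2$ almost everywhere on $(0,\infty)$. Moreover,
\begin{equation}\label{fluxbound}
\big(\E[1-e^{-\lambda\theta}]\big)^2\le\lambda\Big(2n(0)^2+4c\int hn^2\dd z\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\E[e^{-\lambda\theta};Z_\theta\in\cdot\,]$, so that $\pi=\lambda n+\mu$ is a probability measure. It\^o's formula applied to $e^{-\lambda t}\phi(Z_t)$ shows that the compactly supported distribution $j=chn-\frac12n'$ satisfies $j'=\delta_0-\pi$. Therefore, almost everywhere,
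\[
j(z)=\pi\big((z,\infty)\big)\quad\text{for }z>0,\qquad j(z)=-\pi\big((-\infty,z)\big)\quad\text{for }z<0.
\]
From $n'=2chn-2j$ we see first that $n'$ is a finite measure, so that $n$ is a bounded function. The same identity then shows that $n$ is Lipschitz, with $n'\ge-2$.

Put $N_+=\int_0^\infty n\dd z$ and $N_-=\int_{-\infty}^0n\dd z$. Since $\pi\ge\lambda n$,
\begin{align*}
\frac\lambda2N_+^2&\le\int_0^\infty nj\dd z=\frac{n(0)^2}4+c\int_0^\infty hn^2\dd z,\\
\frac\lambda2N_-^2&\le-\int_{-\infty}^0nj\dd z=\frac{n(0)^2}4-c\int_{-\infty}^0hn^2\dd z\le\frac{n(0)^2}4.
\end{align*}
Finally, $\E[1-e^{-\lambda\theta}]=\lambda(N_++N_-)$ and $(N_++N_-)^2\le2N_+^2+2N_-^2$.
\end{proof}

The following estimate is the main step of the proof. Its right-hand side does not depend on $\lambda$ or $\theta$, and it involves $h$ only on $[0,r]$.

\begin{proposition}[Energy estimate]\label{energy}
Let $c>0$. Let $r>0$ be such that $[0,r]\subset z(O)$, and put $\kappa=c\int_0^rh\dd z$. Then
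\[
\int hn^2\dd z\le4r\,(1+\kappa^{-2})\,U_0.
\]
\end{proposition}

\begin{proof}
We divide the argument into four steps.

\medskip
\noindent\textsl{Step 1: An inequality for $v$.} Let $\phi\ge0$ be of class $C^2$. By \eqref{lamperti}, \eqref{U} and $[M,B]=0$, the finite variation part of the non-negative process $e^{-\lambda t}\phi(Z_t)U_t^{1/2}$ on $[0,\theta)$ has differential
\[
e^{-\lambda t}\Big[\Big(\tfrac12\phi''+ch\phi'+\tfrac c2h'\phi-\lambda\phi\Big)U^{1/2}-\tfrac12h\phi\,U^{-1/2}\Big]\dd t-\tfrac18e^{-\lambda t}\phi\,U^{1/2}\dd[M].
\]
We discard the last term, which is non-positive, and take expectations along a localising sequence increasing to $\theta$. For $\phi=e^{-cw}$ we have
\[
\tfrac12\phi''+ch\phi'+\tfrac c2h'\phi=-\tfrac12c^2h^2\phi\le0,
\]
so monotone convergence shows that $v$ and $m$ are finite measures. For general $\phi\ge0$, dominated convergence then gives
\begin{equation}\label{weak}
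-\int\Big(\tfrac12\phi''+ch\phi'+\tfrac c2h'\phi\Big)\dd v+\frac12\int h\phi\dd m\le\phi(0)\,U_0^{1/2},
\end{equation}
where we have also discarded the term $\lambda\int\phi\dd v\ge0$ from the left-hand side.

A non-negative distribution is a measure, so \eqref{weak} implies that $(\frac12v'-chv)'$ is a finite signed measure. Thus $\frac12v'-chv$ is a bounded function. As in Lemma \ref{flux}, it follows that $v$ is a Lipschitz function. The measure $m$ has the same null sets as $v$, so it also has a density. Integrating by parts in \eqref{weak} and mollifying the test function, we obtain
\begin{equation}\label{weak2}
\int\phi'\,(v'-2chv)\dd z-c\int h'\phi\,v\dd z+\int h\phi\,m\dd z\le2\phi(0)\,U_0^{1/2}
\end{equation}
for every Lipschitz $\phi\ge0$.

\medskip
\noindent\textsl{Step 2: The cancellation.} Take $\phi=v$ in \eqref{weak2}. The terms containing $c$ add up to $-c\int(hv^2)'\dd z=0$. Hence
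\[
\int v'^2\dd z+\int h\,v\,m\dd z\le2v(0)\,U_0^{1/2}.
\]
For every $s>0$ we have $2\le sU^{1/2}+s^{-1}U^{-1/2}$, and so $2n\le sv+s^{-1}m$ almost everywhere. Minimising over rational $s$ gives $n^2\le vm$. Therefore
\begin{equation}\label{step2}
\int hn^2\dd z\le2v(0)\,U_0^{1/2}.
\end{equation}

\medskip
\noindent\textsl{Step 3: A weighted estimate.} Now take $\phi=e^{-2cw}v$ in \eqref{weak2}, and put $\tilde v=e^{-cw}v$. The first two terms become
\[
\int(\tilde v'-ch\tilde v)^2\dd z-c\int h'\tilde v^2\dd z=\int\big(\tilde v'^2+c^2h^2\tilde v^2\big)\dd z.
\]
The third term is non-negative and $\tilde v(0)=v(0)$, so
\begin{equation}\label{step3}
\|\tilde v'\|_{L^2}^2+\|ch\tilde v\|_{L^2}^2\le2v(0)\,U_0^{1/2}.
\end{equation}

\medskip
\noindent\textsl{Step 4: The value at the origin.} For $y\in[0,r]$ we have $v(0)\le\tilde v(y)+\int_0^r|\tilde v'|\dd z$. Averaging against the probability density $ch/\kappa$ on $[0,r]$, we get
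\[
v(0)\le\sqrt r\,\big(\kappa^{-1}\|ch\tilde v\|_{L^2}+\|\tilde v'\|_{L^2}\big).
\]
By the Cauchy--Schwarz inequality and \eqref{step3}, $v(0)^2\le2r(1+\kappa^{-2})\,v(0)\,U_0^{1/2}$. Thus $v(0)\le2r(1+\kappa^{-2})U_0^{1/2}$, and \eqref{step2} gives the claim.
\end{proof}

\subsection{Almost sure shock formation}

\begin{proof}[Proof of Theorem \ref{theorem-1}]
By reflection we may assume that $c\ge0$. Put $\sigma_0=\sigma(x)$. We will use the inequality
\begin{equation}\label{markov}
\PP(\tau_x>t)\le(1-e^{-1})^{-1}\,\E\big[1-e^{-\tau_x/t}\big].
\end{equation}

\medskip
\noindent\textsl{Step 1: The case $c>0$ with $\sigma>0$ on $\R$.} Take $O=\R$ in Subsection \ref{energysection} and write $\mathcal N=c\int hn^2\dd z$. Since $n'\ge-2$,
\[
n(0)\le2r+\min_{[0,r]}n\le2r+(\mathcal N/\kappa)^{1/2}.
\]
Lemma \ref{flux} and Proposition \ref{energy} now give
\[
\big(\E[1-e^{-\lambda\theta}]\big)^2\le16\lambda\Big(r^2+c\,r\,U_0\,(1+\kappa^{-1})(1+\kappa^{-2})\Big).
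\]
As the compact interval in the definition of $\theta$ increases to $\R$, we have $\theta\uparrow\tau_x$. Hence the same bound holds for $\tau_x$.

Choose $r=z(x+\ell)$ with $\ell=\sigma_0^2/K$. By the definition of $K$, we have $\ell\le1$ and $\sigma_0/2\le\sigma\le2\sigma_0$ on $[x,x+\ell]$. It follows that $r\le2\sigma_0/K$ and $\kappa\ge c/(4K)$. Since $K\ge c$,
\[
c\,r\,U_0\,(1+\kappa^{-1})(1+\kappa^{-2})\le\frac{2c}{Kp}\cdot\frac{5K}{c}\cdot\frac{17K^2}{c^2}=\frac{170K^2}{c^2p}.
\]
Taking $\lambda=1/t$ and using \eqref{markov}, we obtain \eqref{tail} with the constant \eqref{constant}.

\medskip
\noindent\textsl{Step 2: The case $c>0$ with general $\xi$.} Suppose first that $\xi$ has compact support. By Lemma \ref{approx},
\[
\PP(\tau_x>t)=\PP(pI_t<1)\le\liminf_{\varepsilon\to0}\PP\Big(p\int_0^t\frac{\mathrm{d} s}{J^\varepsilon_s}<1\Big).
\]
Step 1 applies to the regularised noise, and the constant \eqref{constant} depends continuously on $\sigma_0\ge0$. This proves the bound for compactly supported $\xi$.

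In general, multiply $\xi$ by a smooth cut-off function equal to $1$ on $[x-R,x+R]$, where $R>1$. This changes neither \eqref{constant} nor the pair $(X,J)$ before $X$ leaves $(x-R,x+R)$. Hence
\[
\PP\Big(\tau_x>t,\ \sup_{s\le t}|X_s-x|<R\Big)\le\frac C{\sqrt t}.
\]
Since $\tau_x\le\zeta_x$, letting $R\to\infty$ gives \eqref{tail}.

\medskip
\noindent\textsl{Step 3: The case $c=0$.} If $\sigma_0>0$, let $O$ be the component of $\{\sigma>0\}$ containing $x$. As $\sigma$ is locally Lipschitz, $|z|\to\infty$ at any finite endpoint of $O$. Since $Z=B$, the process $X$ stays in $O$ up to time $\zeta_x$. Thus $\theta\uparrow\tau_x$ when the compact interval increases to $O$.

By \eqref{U}, the process $U_t+\int_0^th(Z_s)\dd s$ is a non-negative local martingale up to time $\theta$, so $\int hn\dd z\le U_0$. Fix $r>0$ with $[0,r]\subset z(O)$. Then $n(0)\le2r+U_0/\int_0^rh\dd z$, and \eqref{tail} follows from \eqref{fluxbound} and \eqref{markov}.

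If $\sigma_0=0$, then $X\equiv x$ and $J_t=\exp(\xi'(x)\cdot W_t)$. The same process $J$ is obtained from the linear noise $y\mapsto y\,\xi'(x)$, with starting point $0$ and speed $1$. Step 2 then gives \eqref{tail} with $C=100/\sqrt p$.

\medskip
\noindent\textsl{Step 4: Consequences.} Assume that $\zeta_x=\infty$. By \eqref{tail}, $\tau_x<\infty$ almost surely, and (1) follows from \eqref{slopeformula}. The limit in \eqref{derivative} is positive before $\tau_x$ and negative after $\tau_x$, which gives (2). If $\tau_x<T$, then \eqref{slopeidentity} at $t=\tau_x$ reads $0=-p$, which is impossible. This proves (3).
\end{proof}

\subsection{Crossing of characteristics}
In this subsection and in Subsection \ref{torus}, $X^1$ and $X^2$ solve \eqref{char} with starting points $x_1<x_2$ and speeds $c_1>c_2$. We write
\[
\Delta=c_1-c_2,\qquad S=\inf\{t:X^1_t=X^2_t\}.
\]
Reflecting and exchanging the indices if necessary, we may always assume that $c_1>0$. By the comparison principle, increasing $c_2$ can only increase $S$.

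\begin{proof}[Proof of Theorem \ref{theorem-2}]
We may assume that $0<c_2<c_1$. Put $\Lambda=\sup|\xi'|$.

\medskip
\noindent\textsl{Step 1: Almost surely on $\{S=\infty\}$, the process $X^1$ is unbounded below.} Fix $y_0<x_1$, and let $\theta$ be the minimum of $S$ and the time at which $X^1$ first hits $y_0$. We must show that $\theta<\infty$ almost surely.

Consider first the regularised noise. For $i=1,2$, let $f_i$ be given on $[y_0,\infty)$ by \eqref{f} with $c=c_i$ and $\phi=1$. Then $0\le f_1\le f_2$. Put $g=\sigma f_1$. Passing to the variable $w$, in which $\mathrm{d} y/\sigma=\sigma\dd w$, and using Young's convolution inequality for the second bound, we find
\[
g(x_1)\le\frac1{c_1}\max_{[y_0,x_1]}\sigma,\qquad \int_{y_0}^{x_2}f_2\dd x\le\frac1{c_2}\int_{w(y_0)}^{w(x_2)}\sigma^2\dd w=\frac{x_2-y_0}{c_2}.
\]
Let $F_2$ be a primitive of $f_2$. Up to time $\theta$, the process $F_2(X^2)-F_2(X^1)$ is non-negative and has drift $-\Delta\cdot f_2(X^1)$. Hence $H=\int_0^\theta f_1(X^1_t)\dd t$ satisfies $\E[H]\le(x_2-y_0)/(c_2\Delta)$.

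Next, $\sigma g'=2(1-c_1f_1)$, and therefore
\[
\LL_{c_1}g=-c_1\sigma f_1'+c_1(\sigma f_1)'=c_1\sigma'f_1\le c_1\Lambda f_1.
\]
Let $N$ be the local martingale part of $g(X^1)$. Since $g\ge0$, for $t\le\theta$ we have
\[
N_t\ge-g(x_1)-c_1\Lambda H,\qquad [N]_t=4\int_0^t\big(1-c_1f_1(X^1_s)\big)^2\dd s\ge4t-8c_1H.
\]
Now $N$ is a time-changed Brownian motion, and a Brownian motion stays above $-a$ on $[0,s]$ with probability at most $a/\sqrt s$. Thus, for $A>0$ and $t>2c_1A$,
\[
\PP(\theta>t)\le\frac{x_2-y_0}{c_2\Delta A}+\frac{c_1^{-1}\max_{[y_0,x_1]}\sigma+c_1\Lambda A}{\sqrt{4t-8c_1A}}.
\]
The event $\{\theta>t\}$ is an open condition on the paths of $(X^1,X^2)$ on $[0,t]$. By Lemma \ref{approx}, the bound therefore passes to the original noise. We let $t\to\infty$ and then $A\to\infty$.

\medskip
\noindent\textsl{Step 2: The case where $\xi$ has a zero.} We show that $X^1$ is almost surely bounded below; Step 1 then gives $S<\infty$. If $\xi(x_*)=0$, then $X^1-x_*$ is of the form \eqref{linear} with $q=c_1>0$. So $X^1$ never leaves $[x_*,\infty)$ once it is there. We may thus assume that $\sigma>0$ on $(-\infty,x_*)$ for some zero $x_*>x_1$, and consider only paths which never reach $x_*$.

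Since $\mathrm{d} s_{c_1}=e^{-2c_1w}\sigma\dd w$ and $\sigma$ is bounded near $x_*$, the function $s_{c_1}$ is bounded above on $(-\infty,x_*)$. The local martingale $s_{c_1}(X^1)$ therefore converges, and so $X^1_t$ has a limit in $[-\infty,x_*]$. This limit is not $-\infty$, because $z(X^1_t)\ge z(x_1)+B_t$ by \eqref{lamperti}.

\medskip
\noindent\textsl{Step 3: The case $\sigma>0$ on $\R$.} The inequality $z(X^1_t)\ge z(x_1)+B_t$ gives $\limsup_{t\to\infty}X^1_t=\infty$. By Step 1, on $\{S=\infty\}$ the process $X^1$ crosses $[0,1]$ infinitely often. By the strong Markov property, it then spends an infinite time in $[0,1]$. On the other hand,
\[
s_{c_2}(X^2_t)-s_{c_2}(X^1_t)+\Delta\int_0^ts_{c_2}'(X^1_r)\dd r
\]
is a non-negative local martingale up to time $S$, so $\int_0^Ss_{c_2}'(X^1_t)\dd t<\infty$ almost surely. As $s_{c_2}'$ has a positive minimum on $[0,1]$, we conclude that $\PP(S=\infty)=0$.
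\end{proof}

\section{Lifespan results}\label{section4}

\subsection{A universal bound on the torus}\label{torus}
For periodic noise, a characteristic with speed $c$ has a mean velocity $V(c)$, given by a classical formula of Stratonovich (see \cite[Chapter 11]{Ris89}). The point of the next lemma is that no noise can make $V'$ smaller than $1/2$.

\begin{lemma}\label{velocity}
Let $\xi$ be $L$-periodic with $\sigma>0$. For $c>0$, let $f_c$ be given by \eqref{f} with $y_0=-\infty$ and $\phi=1$. Put $\Theta(c)=\int_0^Lf_c\dd x$ and $V(c)=L/\Theta(c)$. Then $f_c$ is positive, $L$-periodic and decreasing in $c$, and
\[
V(c)\ge c,\qquad V'(c)\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $\tilde\sigma$ denote $\sigma$ as a function of $w$. It has period $P=w(L)-w(0)$, and $\int_0^P\tilde\sigma^2\dd w=L$. The properties of $f_c$ follow from
\[
f_c(x)=\frac2{\sigma(x)}\int_0^\infty e^{-2cs}\,\tilde\sigma(w(x)-s)\dd s.
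\]
Integrating over a period, we get
\[
\Theta(c)=2\int_0^\infty\rho(s)\dd s,\qquad \rho(s)=e^{-2cs}\int_0^P\tilde\sigma(w)\,\tilde\sigma(w-s)\dd w.
\]
By the Cauchy--Schwarz inequality, $0\le\rho(s)\le Le^{-2cs}$. Hence $\Theta(c)\le L/c$, which is the first inequality. Moreover $s\ge L^{-1}\int_0^s\rho$, and so
\[
-\Theta'(c)=4\int_0^\infty s\rho(s)\dd s\ge\frac2L\Big(\int_0^\infty\rho(s)\dd s\Big)^2=\frac{\Theta(c)^2}{2L}.
\]
This is the second inequality.
\end{proof}

\begin{proposition}\label{meeting}
Let $\xi$ be $L$-periodic, $0<x_2-x_1\le L$ and $\Delta=c_1-c_2>0$. Then $\E[S]\le3L/\Delta$.
\end{proposition}

\begin{proof}
By Lemma \ref{approx} and Fatou's lemma, we may assume that $\sigma>0$. We may also assume that $c_1>0$ and $c_2\ne0$, since the case $c_2=0$ follows by comparison on letting $c_2\downarrow0$.

For $c>0$, a primitive $\chi$ of $V(c)f_c$ is increasing and satisfies $\chi(\cdot+L)=\chi+L$ and $\LL_c\chi=V(c)$. For $c<0$, reflection provides a function with the same three properties, for some constant $V(c)\le c$. Let $\chi_i$ and $V_i$ correspond to $c_i$, normalised by $\chi_i(x_i)=0$. Then $\chi_i(X^i_t)-V_it$ is a martingale starting from $0$.

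The function $G=\chi_1-\chi_2$ is periodic, and $G(x_1)=\chi_2(x_2)-\chi_2(x_1)\le L$. For $t\le S$ we have $\chi_1(X^1_t)-\chi_2(X^2_t)\le G(X^1_t)$. Optional stopping gives
\begin{equation}\label{stopping}
(V_1-V_2)\,\E[S\wedge t]\le\max G\le L+\int_0^L(\chi_1'-\chi_2')_+\dd x.
\end{equation}

If $c_2<0$, then $V_1-V_2\ge\Delta$ and the right-hand side of \eqref{stopping} is at most $2L$. Hence $\E[S]\le2L/\Delta$.

If $c_2>0$, then Lemma \ref{velocity} gives $V_1-V_2\ge\Delta/2$ and
\[
\chi_1'-\chi_2'=V_1f_{c_1}-V_2f_{c_2}\le(V_1-V_2)f_{c_1}.
\]
It follows from \eqref{stopping} that
\[
\E[S]\le\frac{L}{V_1-V_2}+\Theta(c_1)\le\frac{2L}\Delta+\frac L{c_1}\le\frac{3L}\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-3}]
Let $x_1$ be a maximum point of $u_0$, let $x_2\in(x_1,x_1+L)$ be a minimum point, and put $c_i=u_0(x_i)$. Then $\Delta=\osc u_0$. If $S<T$, Lemma \ref{transport} would give $c_1=u(S,X^1_S)=c_2$. Hence $T\le S$ almost surely, and Proposition \ref{meeting} gives the bound on $\E[T]$.

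For the tail we use Kac's moment argument. By comparison and periodicity, $X^2\le X^1+L$. So at any time $t<S$, the pair $(X^1_t,X^2_t)$ is again an admissible starting point for Proposition \ref{meeting}. From $S^k=k\int_0^S(S-t)^{k-1}\dd t$, the Markov property and induction, we obtain $\E[S^k]\le k!\,(3L/\Delta)^k$ for all admissible starting points. Therefore $\E[e^{\Delta S/(6L)}]\le2$, and Markov's inequality completes the proof.
\end{proof}

\subsection{Optimality}
The first example is the affine case of \cite{ABT19}, in which the shock time is a hitting time of an exponential functional of Brownian motion; see also \cite{HKP21}. The asymptotics of such functionals are classical \cite{MY05}, and we include a short derivation.

\begin{proof}[Proof of Theorem \ref{theorem-4}]
(1) Let $p=\max(-u_0')>0$, and let $\bar u$ be the smooth solution on $[0,1/p)$ of the deterministic Burgers' equation with datum $u_0$. Put $A_t=\int_0^te^{-2W_s}\dd s$. By It\^o's formula, $u(t,x)=\bar u(A_t,e^{-2W_t}x)$ is a classical solution up to $T=\inf\{t:A_t=1/p\}$. Note that $T=\tau_x$ for any $x$ with $u_0'(x)=-p$.

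Bougerol's identity \cite{Bou83} states that $\sinh W_t$ has the same law as $\sqrt{A_t}$ times an independent standard Gaussian variable. Comparing densities, we get
\[
\sqrt t\;\E\big[A_t^{-1/2}e^{-y^2/(2A_t)}\big]=\frac{e^{-(\operatorname{arsinh}y)^2/(2t)}}{\sqrt{1+y^2}}\ \xrightarrow[t\to\infty]{}\ \int_0^\infty e^{-y^2s}\,\frac{e^{-s}}{\sqrt{\pi s}}\dd s.
\]
By the continuity theorem for Laplace transforms, the measures $\sqrt t\,\E[A_t^{-1/2};(2A_t)^{-1}\in\mathrm{d} s]$ converge weakly to $(\pi s)^{-1/2}e^{-s}\dd s$. Integrating the function $(2s)^{-1/2}\mathbf 1_{\{s>p/2\}}$, we find
\[
\lim_{t\to\infty}\sqrt t\;\PP(T>t)=\frac1{\sqrt{2\pi}}\int_{p/2}^\infty\frac{e^{-s}}s\dd s>0.
\]

(2) For $\xi=0$ the maximal lifespan is $1/\max(-u_0')$. It is arbitrarily close to $L/\osc u_0$ when $u_0$ is a smoothed sawtooth which decreases linearly on most of the period.

(3) Let $\bar u_0\ne0$ be smooth and supported in $[-1,1]$, and consider the random equation
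\[
\partial_t\bar u+\cos^2(y+W_t)\,\bar u\,\partial_y\bar u=0,\qquad \bar u(0,\cdot)=\bar u_0.
\]
The $y$-derivatives of its coefficient are bounded independently of $W$. The method of characteristics therefore gives an adapted solution on a deterministic interval $[0,t_0]$, which is $C^1$ in $t$, smooth in $y$ and supported in $[-1,1]$. Since $\cos^2(\arctan x)=(1+x^2)^{-1}$, the function $u(t,x)=\bar u(t,\arctan x-W_t)$ is a classical solution of \eqref{eq0} on $[0,t_0]$, with datum in $C_c^\infty(\R)$. With positive probability, $|W|$ reaches $3>1+\pi/2$ before time $t_0$. At that moment $u$ vanishes identically, and we continue it by zero for all later times.
\end{proof}

\section{Conclusion and Outlook}\label{section5}
We have shown that, as long as characteristics do not escape to infinity in finite time, every negative slope in \eqref{eq0} produces a shock with probability one. The rate $t^{-1/2}$ on the line and the scale $L/\osc u_0$ on the torus are both optimal. The following questions are not settled here.
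\begin{itemize}
\item The best constant in the bound for $\E[T]$ in Theorem \ref{theorem-3} lies in $[1,3]$. We do not know whether it equals its deterministic value $1$.
\item Our proofs use the fact that each characteristic has a constant speed, so that it is a one-dimensional diffusion. This fails for the non-local equations of \cite{CH18,HKP21,AGMT26}. It would be interesting to know whether Proposition \ref{energy} has a counterpart for them.
\end{itemize}

\end{document}
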